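\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
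\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{On the multiplicity of log terminal, log canonical, and normal $F$-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 13H15, 13A35, 13F55}

\begin{abstract}
Fix $d\geq 2$. We determine how fast the multiplicity of a $d$-dimensional klt or log canonical singularity can grow with its embedding dimension $n$. For klt singularities the largest multiplicity is asymptotic to $n^r/r!$ if $d=2r$, and to $2n^r/r!$ if $d=2r+1$; the previous bound had order $n^{d-1}$. For log canonical singularities the multiplicity is at most $\frac2d\binom{n}{d-1}$, and the order $n^{d-1}$ is attained; the previous bound had order $n^d$. The largest multiplicity of a log canonical boundary on a Cohen--Macaulay germ is exactly the number of facets of the cyclic $(d-1)$-polytope with $n$ vertices.

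The upper bounds also hold for strongly $F$-regular and normal $F$-pure rings. For the lower bound in the log canonical case, we realize the Stanley--Reisner scheme of any orientable normal pseudomanifold as the tangent cone of a normal log canonical singularity.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we find the order of growth of the largest multiplicity of a klt or log canonical singularity, as a function of its embedding dimension. Write $d$, $n$ and $e$ for the dimension, embedding dimension and multiplicity of a singularity. The known bounds in terms of $d$ and $n$ go back to Helmke's work on Fujita's conjecture \cite{Hel}, and are of three kinds:
\begin{itemize}
\item One has $e\leq\binom nd$ for $F$-pure singularities \cite{HuW} and for Du Bois singularities (\cite{Shi} in the normal Cohen--Macaulay case, \cite{Par} in general). Equality holds for the union of the coordinate $d$-planes in $\bA^n$.
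\item One has $e\leq\binom{n-1}{d-1}$ for rational and $F$-rational singularities. Equality holds for certain linear sections of determinantal varieties \cite{HuW}.
\item For Gorenstein rings which are $F$-pure or rational, the self-duality of an Artinian reduction gives $e=O(n^{\lfloor d/2\rfloor})$; see \cite[Theorem 5.1]{HuW}.
\end{itemize}
Log canonical singularities are Du Bois and klt singularities are rational, so the first two bounds apply to them. As far as we know, no better bounds in $d$ and $n$ were available for these classes when $d\geq3$, and their true order of growth was unknown.

All of our upper bounds come from one inequality. Call $(R,\Delta)$ \emph{admissible} if it is the completion of a complex log canonical pair, or if $R$ is a complete normal $F$-split ring and $\Delta$ is the divisor of a splitting; see Definition \ref{DefAdm}.

\medskip\noindent
{\bf Theorem \ref{ThmMain}.}
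{\it Let $(R,\Delta)$ be admissible. Suppose that $j=d$, or that $R$ is Cohen--Macaulay and $j\geq1$. Then
\[
(2j-d)\,e+\mult\Delta\leq 2\binom{n-d+j}{j-1}.
\]}

Klt singularities and strongly $F$-regular rings are Cohen--Macaulay. For them we may take $j$ near $d/2$, which roughly halves the exponent in the rational bound without any Gorenstein hypothesis. The result is asymptotically sharp.

\medskip\noindent
{\bf Theorem \ref{ThmKlt}.}
{\it Let $(R,\Delta)$ be admissible and Cohen--Macaulay, and put $r=\lfloor d/2\rfloor$. Then $e\leq\binom{n-r+1}{r}$ if $d$ is even, and $e\leq2\binom{n-r}{r}$ if $d$ is odd. For every $n\geq d+2$ there is a klt singularity with $e=\binom{n-r}{r}$ if $d$ is even, and with $e=2\binom{n-r-2}{r}$ if $d$ is odd.}
\medskip

For the boundary we obtain an exact answer. It is the number which occurs in the upper bound theorem of McMullen and Stanley \cite{McM,Sta}.

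\medskip\noindent
{\bf Theorem \ref{ThmBoundary}.}
{\it Let $(R,\Delta)$ be admissible and Cohen--Macaulay. Then $\mult\Delta$ is at most the number of facets of the cyclic polytope of dimension $d-1$ with $n$ vertices. For every $n>d$, equality holds for a log canonical boundary on a klt singularity.}
\medskip

Without the Cohen--Macaulay condition the exponent is different.

\medskip\noindent
{\bf Theorem \ref{ThmLc}.}
{\it Every admissible pair satisfies $e\leq\frac2d\binom n{d-1}$. For $n\geq2d$, there are log canonical singularities, and normal $F$-pure rings in each positive characteristic, with $e\geq2\lfloor n/d\rfloor^{d-1}$. If $d=3$, $n\geq4$ and $n\equiv0,3,4,7\pmod{12}$, the upper bound is attained in both classes.}
\medskip

\noindent
For $d\geq4$ this determines the exponent, but not the leading constant. Huneke and Watanabe asked which $F$-pure rings with $n\geq d+2$ satisfy $e=\binom nd$ \cite[Remark 4.2]{HuW}; the theorem shows that none of them is normal.

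The same dichotomy appears for log canonical centers. Schwede and Tucker \cite{ST} showed that at most $\binom ns$ centers of dimension $s$ pass through a point. We show that on a Cohen--Macaulay germ of fixed dimension there are only $O(n^{\lfloor d/2\rfloor})$ centers in all (Corollary \ref{CorCenters}), whereas on normal germs the order $n^s$ occurs for every $s\leq d-2$ (Example \ref{ExSum}). We also prove some cases of Park's conjecture on multiplicities and minimal log discrepancies (Corollary \ref{CorPark}), though not the whole conjecture.

\section{A splitting on the blow-up}

Throughout, $k$ is an algebraically closed field and $\ell$ denotes length. The multiplicity of a $\bQ$-divisor is defined by linearity from the multiplicities of its components.

\begin{definition}\label{DefAdm}
Let $(R,\m)$ be a complete normal Noetherian local $k$-algebra with residue field $k$ and dimension $d\geq2$, and let $\Delta$ be an effective $\bQ$-divisor on $\Spec R$. The pair $(R,\Delta)$ is \emph{admissible} in either of the following cases.
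\begin{enumerate}
\item[(a)] $k=\bC$, and $(R,\Delta)$ is the completion of a log canonical pair at a closed point of a variety.
\item[(b)] $k$ has characteristic $p>0$, and $\Delta$ is the divisor associated to a Frobenius splitting $\phi:F_*R\to R$.
\end{enumerate}
A \emph{center} is a log canonical center through the closed point in case (a), and an integral closed subscheme compatible with $\phi$ in case (b).
\end{definition}

\begin{remark}
In case (b), $(p-1)(K_R+\Delta)$ is principal and all log discrepancies of $(R,\Delta)$ are nonnegative; see \cite{Sch} and \cite[Theorem 3.3]{HaW}. Every $F$-pure ring $R$ as above has such a boundary. In case (a), the variety and all unions of log canonical centers are Du Bois \cite[Theorem 1.4]{KK10}.
\end{remark}

For the rest of this section, $(S,\n)$ is a local ring of positive dimension which is either $F$-split, or the completion of a complex Du Bois variety (possibly reducible) at a closed point. Let $Y$ be the blow-up of $\n$, so that $\cO_Y(j)=\n^j\cO_Y$. The next two lemmas are a form of the Koszul complex argument of Park \cite[Section 4]{Par}; compare also \cite{MMGS}.

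\begin{lemma}\label{LemSplit}
In the derived category of $S$, the inclusion $\n\to S$ factors through the natural map $\n\to\RG(Y,\cO_Y(1))$.
\end{lemma}

\begin{proof}
Suppose $S$ is $F$-split. For $q=p^a\gg0$ we have $\RG(Y,\cO_Y(q))=\n^q$. The $q$-th power map $\cO_Y(1)\to F^a_*\cO_Y(q)$ therefore induces $\RG(Y,\cO_Y(1))\to F^a_*S$. Compose it with a splitting $F^a_*S\to S$.

In the Du Bois case, flat base change lets us work on the variety $X$ with its point $x$. Let $f:Y\to X$ be the blow-up and $E$ its reduced exceptional locus. Since $\cO_Y(1)$ is contained in the ideal of $E$, it maps to the Du Bois complex $\underline\Omega^0_{Y,E}$ of the pair. As $f$ is an isomorphism away from $x$, we have $\mathbf Rf_*\underline\Omega^0_{Y,E}\cong\underline\Omega^0_{X,x}$ by \cite[Proposition 4.11]{DB}. Finally, the natural map from the ideal of $x$ to $\underline\Omega^0_{X,x}$ is an isomorphism, because $X$ is Du Bois.
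\end{proof}

\begin{lemma}\label{LemKoszul}
Let $T$ be a flat $S$-algebra, and regard $y_1,\dots,y_s\in\n T$ as sections of $\cO(1)$ on $Y_T=Y\times_S T$. Suppose that their Koszul complex $\mathcal K$ on $Y_T$ resolves the structure sheaf of their zero scheme $Z$, which may be empty. If $z\in\n^{s+1}T$ vanishes on $Z$ as a section of $\cO(s+1)$, then $z\in(y_1,\dots,y_s)T$.
\end{lemma}

\begin{proof}
Let $K(y;T)$ be the ordinary Koszul complex. The terms of $\mathcal K(s+1)$ are sums of the sheaves $\cO(1),\dots,\cO(s+1)$, each of which is an ideal contained in $\cO(1)$. These inclusions define a map of complexes $\mathcal K(s+1)\to K(y;T)\otimes_T\cO(1)$. Together with Lemma \ref{LemSplit} and flat base change, it gives
\[
H^0(Z,\cO_Z(s+1))=\mathbb H^0(Y_T,\mathcal K(s+1))\longrightarrow H^0\bigl(K(y;T)\otimes_T\RG(Y_T,\cO(1))\bigr)\longrightarrow T/(y).
\]
This composite sends $z|_Z=0$ to the class of $z$.
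\end{proof}

\section{A discriminant formula}

We now fix an admissible pair and project it to a regular germ.

\begin{notation}\label{Not}
Let $x_1,\dots,x_d$ generate a minimal reduction of $\m$. These elements are part of a minimal generating set of $\m$. The ring $R$ is finite of rank $e$ over $A=k[[x_1,\dots,x_d]]$. Write $\pi:\Spec R\to\Spec A$ for the projection and $K\subseteq L$ for the fraction fields. Put $t=x_d$ and
\[
V=A[x_1/t,\dots,x_{d-1}/t]_{(t)}.
\]
This is the ring of the order valuation $v$ of $A$.

The integral closure $\tV$ of $V$ in $L$ is a semilocal Dedekind domain, free of rank $e$ over $V$, and $\m\tV=t\tV$. Its maximal ideals correspond to the exceptional prime divisors $E_i$ of the normalized blow-up of $\m$. Let $v_i$ be their valuations, $m_i=v_i(t)$ their ramification indices, and $f_i$ their residue degrees over $V$, so that $\sum m_if_i=e$. Let $a_i\geq0$ be the log discrepancy of $E_i$ with respect to $(R,\Delta)$.

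Since $A$ is factorial, the image of $\bigwedge^e_AR$ in $\bigwedge^e_KL$ has the form $\fa\beta$, where $\beta\neq0$ and the ideal $\fa\subseteq A$ lies in no prime of height one. Define an integer $\kappa$ by
\[
V\beta=t^\kappa\textstyle\bigwedge^e_V\tV .
\]
\end{notation}

The next proposition is a Hurwitz formula. We use a generator of the dualizing module in place of the trace, so that no separability or tameness is required.

\begin{proposition}\label{PropDisc}
We have
\[
2\kappa+\mult\Delta=(d-1)e+\sum_if_i(1-a_i).
\]
In particular, $2\kappa+\mult\Delta\leq de$.
\end{proposition}

\begin{proof}
Choose a generator $\lambda$ of the $\tV$-module $\Hom_V(\tV,V)$. As an element of $\Hom_K(L,K)$, it is a rational section of $\omega_R=\Hom_A(R,A)$. Let $D$ be its divisor, a canonical divisor on $\Spec R$. Choose a basis $b_1,\dots,b_e$ of $L$ with exterior product $\beta$, and put $\delta=\det(\lambda(b_ib_j))$. The form $(b,b')\mapsto\lambda(bb')$ is perfect on $\tV$, so $v(\delta)=2\kappa$.

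Let $\p\subset A$ be a prime of height one. Then $R_\p$ is free over $A_\p$, and $\beta$ generates its determinant. Write $\lambda=u\lambda_0$, where $u\in L$ and $\lambda_0$ generates $\Hom_{A_\p}(R_\p,A_\p)$. Then $\delta$ is a unit of $A_\p$ times $\Nm_{L/K}(u)$. Hence $\dv\delta=\pi_*D$.

Choose $N\geq1$ and $g\in L$ with $N(D+\Delta)=\dv g$. Pushing forward gives
\[
\dv\Nm(g)=N\dv\delta+N\pi_*\Delta.
\]
Since $(x_1,\dots,x_d)$ is a reduction of $\m$, the map $\pi_*$ preserves multiplicities of divisors. Therefore
\begin{equation}\label{EqNorm}
\sum_if_iv_i(g)=v(\Nm g)=N(2\kappa+\mult\Delta).
\end{equation}

On the blow-up of the closed point of $\Spec A$, the canonical sheaf has stalk $t^{1-d}V$ at the generic point of the exceptional divisor. The normalized blow-up of $\m$ is finite over this blow-up. By finite duality, its canonical sheaf is generated by $t^{1-d}\lambda$ at the generic point of each $E_i$. Thus $\lambda$ has order $(d-1)m_i$ along $E_i$, and
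\[
a_i=1+(d-1)m_i-v_i(g)/N.
\]
Multiplying by $f_i$, summing, and using \eqref{EqNorm} gives the formula. The inequality follows from $a_i\geq0$ and $\sum f_i\leq e$.
\end{proof}

\section{The main inequality}

We compare $\kappa$ with the Hilbert function of a generic curve section. When $R$ is not Cohen--Macaulay this curve has an embedded point, and its length has to be taken into account.

\begin{lemma}\label{LemLength}
Suppose that $j=d$, or that $R$ is Cohen--Macaulay and $j\geq1$. Then
\[
je-\kappa\leq\binom{n-d+j}{j-1}.
\]
\end{lemma}

\begin{proof}
Put $B=R\otimes_AV$. This is a local ring with the same residue field as $V$. Its maximal ideal $\m B$ is generated by $t$ and $n-d$ further elements, so
\begin{equation}\label{EqCount}
\ell(B/\m^jB)\leq\binom{n-d+j}{j-1}.
\end{equation}
Let $H$ be the $V$-torsion submodule of $B$, and let $C=B/H\subseteq\tV$. We have $\bigwedge^e_VC=\fa V\beta$, so $\ell(\tV/C)=\kappa+v(\fa)$. Since $\m^jC\subseteq t^j\tV$, it follows that
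\begin{equation}\label{EqCurve}
\ell(C/\m^jC)\geq je-\kappa-v(\fa).
\end{equation}
If $R$ is Cohen--Macaulay, it is free over $A$. Then $H=0$ and $\fa=A$, and we are done. In general, take $j=d$. By \eqref{EqCount} and \eqref{EqCurve}, it suffices to prove that
\[
\ell(H)\geq v(\fa)\qquad\text{and}\qquad H\cap\m^dB=0.
\]

For the first assertion, note that $\ell(H)=v(\Fitt_e^A(R))$, since Fitting ideals commute with base change. We show that $\Fitt^A_e(R)\subseteq\fa$. Write $R=A^\mu/U$, and let $w$ be an exterior product of $\mu-e$ elements of $U$. Consider the map
\[
\textstyle\bigwedge^eA^\mu\longrightarrow\bigwedge^\mu A^\mu=A,\qquad y\longmapsto w\wedge y.
\]
The images of these maps, as $w$ varies, generate the Fitting ideal. Since $U$ has rank $\mu-e$, each map factors through $\bigwedge^eR$, and then through its torsion-free quotient $\fa\beta\cong\fa$. Every homomorphism $\fa\to A$ is multiplication by an element of $A$, so the image lies in $\fa$.

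For the second assertion, let $T=R[u_1,\dots,u_{d-1}]$ and $y_i=x_i-u_it$. Then
\[
T/(y)=R\otimes_AA[x_1/t,\dots,x_{d-1}/t],
\]
and $B$ is a localization of this ring. Let $Y$ be the blow-up of $\m$. The sections $x_1,\dots,x_d$ generate $\cO_Y(1)$, so the zero scheme $Z\subseteq Y_T$ of the $y_i$ lies in the chart $\Spec R[\m/t][u]$. There it is cut out by the regular sequence $x_i/t-u_i$, and its coordinate ring is $R[\m/t]\subseteq L$. Up to a unit, an element of $H\cap\m^dB$ is the image of some $z\in\m^dT$ which maps to zero in $L$. Such a $z$ vanishes on $Z$ as a section of $\cO(d)$. By Lemma \ref{LemKoszul}, $z\in(y)T$, so its image in $B$ is zero.
\end{proof}

\begin{theorem}\label{ThmMain}
Let $(R,\Delta)$ be admissible. Suppose that $j=d$, or that $R$ is Cohen--Macaulay and $j\geq1$. Then
\[
(2j-d)\,e+\mult\Delta\leq 2\binom{n-d+j}{j-1}.
\]
\end{theorem}

\begin{proof}
Add the inequality of Proposition \ref{PropDisc} to twice that of Lemma \ref{LemLength}.
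\end{proof}

\section{Klt and Cohen--Macaulay singularities}

We first describe the examples which will show that our bounds are sharp. They are all defined over $\bC$.

\begin{example}[Secant varieties]\label{ExHankel}
Let $r\geq1$ and $n>2r$. Let $X_{r,n}\subseteq\bA^n$ be defined by the maximal minors of the $(r+1)\times(n-r)$ Hankel matrix of the coordinates. It has dimension $2r$, and is the cone over the variety $W$ of secant $(r-1)$-planes to a rational normal curve. By the Eagon--Northcott resolution it is Cohen--Macaulay, with $h$-vector
\[
h_i=\binom{n-2r+i-1}{i}\qquad(0\leq i\leq r).
\]
Thus $e=\sum h_i=\binom{n-r}r$. Taking a homogeneous basis over a linear Noether normalization gives $\kappa=\sum ih_i$.

The variety $W$ is a klt Fano variety \cite[Theorem 1.1]{ENP}, and $X_{r,n}$ is normal with finite class group \cite{CMSV}. Hence $X_{r,n}$ is klt \cite[Lemma 3.1]{Kol13}. Choose an effective $\Delta_W\sim_\bQ-K_W$ with $(W,\Delta_W)$ klt, and let $\Delta_{r,n}$ be the cone over it. By the same lemma $(X_{r,n},\Delta_{r,n})$ is log canonical, and the reduced exceptional divisor of the blow-up of the vertex has log discrepancy zero. Proposition \ref{PropDisc} now gives
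\[
\mult\Delta_{r,n}=2\sum_{i=0}^r(r-i)h_i=2\binom{n-r}{r-1}.
\]
\end{example}

\begin{example}[Odd dimensions]\label{ExOdd}
Let $n\geq2r+3$, let $f$ be a nonzero quadratic form on $X'=X_{r,n-2}$, and put
\[
X=\{uw=f\}\subseteq X'\times\bA^2.
\]
Then $X$ has dimension $2r+1$. At the origin it has embedding dimension $n$ and multiplicity $2\binom{n-r-2}r$.

We claim that $X$ is klt there. For small $\epsilon>0$, the pair $(X'\times\bA^2,\{uw=0\}+\epsilon\dv f)$ is log canonical. Apply inversion of adjunction \cite[Theorem 4.9]{Kol13} to the family $\{uw=sf\}$, which is trivial over $s\neq0$. It shows that $(X'\times\bA^2,X+\epsilon\dv f)$ is log canonical near the origin. So no log canonical center of $(X'\times\bA^2,X)$ lies in $\{f=0\}$. Near a point of $X$ where $f\neq0$, this pair is the product of an open subset of $X'\times\bG_m$ with $(\bA^1,0)$. It is therefore plt, and $X$ is normal and klt by adjunction.
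\end{example}

\begin{theorem}\label{ThmKlt}
Let $(R,\Delta)$ be admissible and Cohen--Macaulay, and put $r=\lfloor d/2\rfloor$. Then $e\leq\binom{n-r+1}{r}$ if $d$ is even, and $e\leq2\binom{n-r}{r}$ if $d$ is odd. For every $n\geq d+2$ there is a klt singularity with $e=\binom{n-r}{r}$ if $d$ is even, and with $e=2\binom{n-r-2}{r}$ if $d$ is odd.
\end{theorem}

\begin{proof}
Take $j=r+1$ in Theorem \ref{ThmMain}, and use Examples \ref{ExHankel} and \ref{ExOdd}.
\end{proof}

\begin{theorem}\label{ThmBoundary}
Let $(R,\Delta)$ be admissible and Cohen--Macaulay. Then $\mult\Delta$ is at most the number of facets of the cyclic polytope of dimension $d-1$ with $n$ vertices. For every $n>d$, equality holds for a log canonical boundary on a klt singularity.
\end{theorem}

\begin{proof}
If $d=2r$, the number of facets is $2\binom{n-r}{r-1}$. The bound is the case $j=r$ of Theorem \ref{ThmMain}, and Example \ref{ExHankel} attains it.

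If $d=2r+1$, the number of facets is $\binom{n-r-1}{r-1}+\binom{n-r}r$. The bound is the average of the cases $j=r$ and $j=r+1$. On $X_{r,n-1}\times\bA^1$, the boundary $\Delta_{r,n-1}\times\bA^1+X_{r,n-1}\times\{0\}$ is log canonical. Its multiplicity is $2\binom{n-r-1}{r-1}+\binom{n-r-1}r$, which is the same number.
\end{proof}

In the next corollary we pass from centers to the multiplicity of their union, as in \cite[Remark 3.4]{HuW}.

\begin{corollary}\label{CorCenters}
Let $(R,\Delta)$ be admissible and Cohen--Macaulay. The multiplicities of the centers of dimension $s$ add up to at most $\binom ds e$. For fixed $d$, the total number of centers is therefore $O(n^{\lfloor d/2\rfloor})$.
\end{corollary}

\begin{proof}
We may assume that $s\geq1$ and that such centers exist. Let $(S,\n)$ be the quotient of $R$ defining their reduced union. It is Du Bois or $F$-split. Choose $x_1,\dots,x_d$ general, so that $x_1,\dots,x_s$ generate a reduction of $\n$. Lemma \ref{LemKoszul}, with $Z$ empty, gives $\n^{s+1}\subseteq(x_1,\dots,x_s)S$. As $R$ is free of rank $e$ over $A$,
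\[
e(S)\leq\ell\bigl(S/(x_1,\dots,x_s)\bigr)\leq\ell\Bigl(R\big/\bigl((x_1,\dots,x_s)+(x_{s+1},\dots,x_d)^{s+1}\bigr)\Bigr)=\binom dse.
\]
The last statement follows from Theorem \ref{ThmKlt}.
\end{proof}

Park conjectures that a log canonical singularity with $\mld_x(X)>b-1$, where $0\leq b\leq d$ is an integer, satisfies $e\leq\binom{n-b}{d-b}$ \cite[Conjecture 1.2]{Par}. He obtains the cases $b\leq1$.

\begin{corollary}\label{CorPark}
Let $x\in X$ be a Cohen--Macaulay log canonical singularity with $\mld_x(X)>b-1$, where $2\leq b\leq d$. Then $e\leq\binom{n-b}{d-b}$ in each of the following cases:
\begin{enumerate}
\item $b\leq d/2$ and $n\geq2d-1$;
\item the tangent cone at $x$ is generically reduced.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $s=d-b$, $c=n-d$ and $N=\binom{c+s}s$; we want $e\leq N$. Lemma \ref{LemLength} with $j=s+1$ reads
\[
(s+1)e-\kappa\leq N\Bigl(1+\frac s{c+1}\Bigr).
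\]
In case (1), all $a_i>1$, so $\kappa\leq(d-1)e/2$ by Proposition \ref{PropDisc}. Since $s\geq d/2$ and $c+1\geq d$, we have $s-\frac{d-1}2\geq\frac s{c+1}$. Hence $e\leq N$.

In case (2), all $m_i=1$, so Proposition \ref{PropDisc} gives $2\kappa<(s+1)e$. Thus
\[
e<\frac{2N(c+s+1)}{(c+1)(s+1)}.
\]
The right side equals $N+1$ if $\min(c,s)\leq1$, and $N+\frac23$ if $c=s=2$. Otherwise it is at most $N$.
\end{proof}

\section{Log canonical singularities with prescribed tangent cone}

It remains to construct normal singularities of multiplicity comparable to $n^{d-1}$.

\begin{definition}
Let $\Sigma$ be a finite simplicial complex whose facets all have $d\geq2$ vertices. A \emph{ridge} is a face with $d-1$ vertices. We call $\Sigma$ a \emph{normal pseudomanifold} if
\begin{enumerate}
\item each ridge lies in exactly two facets; and
\item for each face $\tau$, including the empty face, any two facets containing $\tau$ are joined by a chain of facets containing $\tau$ in which consecutive members share a ridge.
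\end{enumerate}
It is \emph{orientable} if its facets can be oriented so that their sum is a cycle. We write $k[\Sigma]$ for the Stanley--Reisner ring, with one variable $x_v$ for each vertex. Its multiplicity is the number of facets.
\end{definition}

Our rings will consist of invariant formal series on the Tits cone of a reflection group \cite{Vin}. Series of this kind were studied by Looijenga \cite{Loo}, and they describe the cusps of Tsuchihashi \cite{Tsu}. For other constructions of log canonical singularities from combinatorial data, see \cite{Kol11,FM}. We use a reflection group with no braid relations, because it acts on the facets of any pseudomanifold.

Let $W$ be the free product of $d$ groups $\langle s_i\rangle$ of order two. Let $G=W\rtimes S_d$, where $\sigma s_i\sigma^{-1}=s_{\sigma(i)}$. The group $G$ acts on $\bZ^d$, with standard basis $\varepsilon_i$, by
\[
\sigma\varepsilon_i=\varepsilon_{\sigma(i)},\qquad s_i\mu=\mu+\mu_i\rho_i,\qquad\text{where }\rho_i=-2\varepsilon_i+3\sum_{j\neq i}\varepsilon_j.
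\]
Put $\hgt\mu=\sum\mu_i$, and note that $\hgt\rho_i=3d-5>0$. We call the elements of $\bN^d$ \emph{dominant}.

\begin{lemma}\label{LemPing}
Let $\lambda$ be dominant and $w\in W$. Either $w$ is a product of reflections $s_i$ with $\lambda_i=0$, or $\mu=w\lambda$ has the following two properties:
\begin{enumerate}
\item for some $i$ we have $\mu_i<0$ and $\mu_j>2|\mu_i|$ for all $j\neq i$;
\item $\mu-\lambda$ is a nonzero $\bN$-linear combination of the $\rho_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w$ as a reduced word, and delete letters $s_i$ with $\lambda_i=0$ from its right end. Suppose that a nonempty word remains. We prove (1) and (2) by induction on its length, with $s_i$ its leftmost letter. They are clear for one letter. Suppose they hold for $\mu$, and let $\mu'=s_j\mu$ with $j\neq i$. Then $\mu'-\mu=\mu_j\rho_j$ with $\mu_j>0$. Moreover $\mu'_j=-\mu_j$, while $\mu'_l=\mu_l+3\mu_j>2\mu_j$ for all $l\neq j$.
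\end{proof}

Define
\[
P=\{\mu\in\bZ^d:\hgt(g\mu)\geq0\text{ for all }g\in G\},\qquad|\mu|=\min_{g\in G}\hgt(g\mu)\quad(\mu\in P).
\]
Then $P$ is a saturated $G$-stable monoid, and $|\mu+\nu|\geq|\mu|+|\nu|$. An element of least height in its $W$-orbit is dominant. Together with Lemma \ref{LemPing}, this shows that $P=W\bN^d$, and that $\mu\in P$ is dominant if and only if $\hgt\mu=|\mu|$.

The lemma also shows that $P$ lies in the monoid $Q$ of lattice points in the cone spanned by the $\varepsilon_i$ and $\rho_i$. The height is positive on $Q\setminus\{0\}$. So the formal sums $\sum_{\mu\in P}c_\mu z^\mu$ form a subring $k[[P]]$ of the domain $k[[Q]]$, and $G$ acts on $k[[P]]$ by ring automorphisms.

Now fix a normal pseudomanifold $\Sigma$. An \emph{ordered facet} is a bijection $F$ from $\{1,\dots,d\}$ to a facet. Let $F\sigma=F\circ\sigma$. Let $Fs_i$ be the other ordered facet which agrees with $F$ away from $i$. This defines a transitive right action of $G$. Fix an ordered facet $F_0$, and let $\Gamma\subseteq G$ be its stabilizer. For dominant $\lambda$, put $x^{F,\lambda}=\prod_ix_{F(i)}^{\lambda_i}$.

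\begin{lemma}\label{LemOrbits}
The rule $\chi(g\lambda)=x^{F_0g,\lambda}$, for $g\in G$ and $\lambda$ dominant, is well defined. It induces a bijection from $\Gamma\backslash P$ to the set of nonzero monomials of $k[\Sigma]$, and $\deg\chi(\mu)=|\mu|$.
\end{lemma}

\begin{proof}
We have $x^{F\sigma,\lambda}=x^{F,\sigma\lambda}$, and $x^{Fs_i,\lambda}=x^{F,\lambda}$ when $\lambda_i=0$. Suppose that $g\lambda=g'\lambda'$, and write $g=g'\sigma w$. Then $w\lambda$ is dominant. By Lemma \ref{LemPing}, $w$ is a product of $s_i$ with $\lambda_i=0$, and so $\lambda'=\sigma\lambda$. Hence $\chi$ is well defined. It is clearly $\Gamma$-invariant and surjective, with the stated degree.

Suppose that $x^{F_0g,\lambda}=x^{F_0g',\lambda'}$. After replacing $(g',\lambda')$ by a suitable $(g'\sigma,\sigma^{-1}\lambda')$, we may assume that $\lambda=\lambda'$, and that $F_0g$ and $F_0g'$ agree on $I=\{i:\lambda_i>0\}$. By normality, $F_0g'=F_0gh$, where $h$ is a product of reflections $s_i$ with $i\notin I$ and permutations fixing $I$ pointwise. Then $h\lambda=\lambda$, and the element $ghg'^{-1}\in\Gamma$ sends $g'\lambda$ to $g\lambda$.
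\end{proof}

For a facet $F$ and a subset $\tau\subset F$ with $d-2$ elements, consider the monomial ideal
\[
\q_{\tau,F}=(x_v:v\notin F)+(x_v:v\in F\setminus\tau)^2.
\]
Let $\q$ be the intersection of all these ideals.

\begin{proposition}\label{PropFormal}
The ring $R_\Sigma=k[[P]]^\Gamma$ is a normal domain of the form $k[[x_v:v\text{ a vertex}]]/I$, with $I\subseteq\q$ and $\gr_\m R_\Sigma=k[\Sigma]$. In positive characteristic it is $F$-split.
\end{proposition}

\begin{proof}
For a nonzero monomial $u$ of $k[\Sigma]$, put $\theta_u=\sum_{\chi(\mu)=u}z^\mu$. By Lemma \ref{LemOrbits}, $R_\Sigma$ consists of all formal sums $\sum c_u\theta_u$. The sums with $\deg u\geq j$ form a multiplicative filtration, for which $R_\Sigma$ is complete.

Consider the coefficient of $z^{g\lambda}$ in $\theta_u\theta_{u'}$, where $\lambda$ is dominant of height $\deg u+\deg u'$. It counts decompositions $\lambda=\mu+\mu'$ in $P$ with $\chi(g\mu)=u$ and $\chi(g\mu')=u'$. Comparing heights shows that $\mu$ and $\mu'$ are dominant. So the coefficient is $1$ if $x^{F_0g,\lambda}=uu'$, and $0$ otherwise. The associated graded ring is therefore $k[\Sigma]$. As this is generated in degree one, the map $x_v\mapsto\theta_{x_v}$ from the power series ring is surjective, and the filtration is the $\m$-adic one.

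We next prove normality. For $g\in G$, let $Q_g=\{\mu\in Q:\hgt(g\mu)\geq0\}$. This is the monoid of lattice points of a pointed rational polyhedral cone. Hence $k[[Q_g]]$ is a normal domain, lying between $k[[P]]$ and $k[[Q]]$. An element $f$ of the normalization of $R_\Sigma$ belongs to every $k[[Q_g]]$, and so to $k[[P]]$. Being a quotient of two invariant elements, $f$ is $\Gamma$-invariant.

To see that $I\subseteq\q_{\tau,F}$, order $F$ so that $\tau=\{F(3),\dots,F(d)\}$. After applying an element of $G$, we may assume that $F=F_0$. By Lemma \ref{LemPing}, every nondominant $\mu\in P$ satisfies $\mu_1+\mu_2\geq2$. Discarding all terms with $\mu_1+\mu_2\geq2$ thus defines a homomorphism
\[
k[[P]]\longrightarrow k[[z_1,\dots,z_d]]/(z_1,z_2)^2.
\]
It sends $\theta_{x_v}$ to $z_i$ if $v=F(i)$, and to zero if $v\notin F$. This gives the inclusion.

Finally, in characteristic $p$ the map $\sum c_\mu z^\mu\mapsto\sum c_{p\mu}^{1/p}z^\mu$ is a Frobenius splitting of $k[[P]]$, because $P$ is saturated. It commutes with $G$, so it restricts to $R_\Sigma$.
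\end{proof}

\begin{theorem}\label{ThmRealize}
Let $\Sigma$ be an orientable normal pseudomanifold. There is a normal log canonical complex variety $X$, with $K_X$ Cartier, whose tangent cone at some point $x$ is $\Spec\bC[\Sigma]$.

Suppose moreover that each face with $d-2$ vertices lies in at least four facets. Then for every $s\leq d-2$, the faces with $s$ vertices give distinct log canonical centers of $X$ of dimension $s$ through $x$.
\end{theorem}

\begin{proof}
Choose generators $f_i$ of $I$ whose initial forms are the minimal monomial generators of the Stanley--Reisner ideal. Recall the standard basis criterion: the initial forms of the $f_i$ generate the ideal of the tangent cone if and only if a homogeneous generating set of their syzygies lifts to relations $\sum_ia_{li}f_i=0$.

These relations, and the conditions $f_i\in\q$, form a finite system of polynomial equations in unknown power series. By Artin approximation \cite[Theorem 1.10]{Art}, it has a solution $(f_i',a'_{li})$ in algebraic power series, agreeing with the given one to any prescribed order. The $f'_i$ define a scheme $X$ of finite type in an \'etale neighborhood of the origin $x\in\bA^n$. For a close approximation, its tangent cone is $\Spec\bC[\Sigma]$.

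Let $J$ be generated by the $f_i$ and the minors of size $n-d$ of their Jacobian matrix, and define $J'$ similarly. Since $R_\Sigma$ is normal, there are $d-2$ linear forms which generate with $J$ an ideal of finite colength. By Nakayama's lemma, the same forms work for $J'$ if the approximation is close enough. Hence $V(J')$ has dimension at most $d-2$.

Let $\cX\to\bA^1$ be the deformation of $X$ to its tangent cone. It is flat and restricts to $X\times\bG_m$ over $\bG_m$. The closure of $\{x\}\times\bG_m$ contains the vertex of the central fiber $\cX_0$. We use three properties of $\cX_0$, shrinking $X$ around $x$ as needed.
\begin{itemize}
\item It satisfies $S_2$, since all links in $\Sigma$ of positive dimension are connected. This is an open condition on the fibers of a flat family \cite[12.1.6]{EGA}. So $X$ satisfies $S_2$ and is equidimensional. By the bound on $V(J')$, it is normal.
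\item It is Du Bois, being a union of log canonical centers of $\bA^n$ with its coordinate hyperplanes \cite[Theorem 1.4]{KK10}. Du Bois singularities deform \cite[Theorem 4.1]{KS}, so $X$ is Du Bois.
\item Its canonical module is free. Indeed, the multigraded pieces of this module are the top homology groups of the links \cite{Gra}, and each is spanned by the restriction of the fundamental cycle. Near a Du Bois fiber, the relative canonical sheaf is flat and commutes with base change \cite{KK20}. So $\omega_X$ is invertible.
\end{itemize}
A normal Du Bois variety with Cartier canonical divisor is log canonical \cite{Kov}. This proves the first assertion.

Let $\tau$ be a face with $d-2$ vertices. Since $f_i'\in\q$, the germ $X$ contains the coordinate subspace $L_\tau$ spanned by $\tau$. Furthermore, its Zariski tangent space along $L_\tau$ contains the direction of every vertex of every facet containing $\tau$. If there are at least four such facets, this space has dimension at least $d+2$. A klt point of codimension two with Cartier canonical divisor is Du Val, and so is a hypersurface singularity. Thus $X$ is not klt at the generic point of $L_\tau$. As $X$ is normal, $L_\tau$ is a component of the non-klt locus, and hence a log canonical center. The subspace of any smaller face is an intersection of these. It is a center too, since intersections of centers are unions of centers \cite{Amb}.
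\end{proof}

\begin{example}\label{ExSum}
Let $q\geq2$. Take $\{1,\dots,d\}\times\bZ/q$ as vertex set, with facets
\[
\{(1,c_1),\dots,(d,c_d)\},\qquad c_1+\dots+c_d\in\{0,1\}.
\]
Any $d-1$ of the $c_i$ can be completed in exactly two ways. Crossing two ridges in succession, we can add $1$ to one chosen coordinate and subtract $1$ from another. So this is a normal pseudomanifold. To orient it, order the vertices of each facet by their first entries, and give opposite signs to the facets with sums $0$ and $1$.

There are $n=dq$ vertices and $2q^{d-1}$ facets, and each face with $d-2$ vertices lies in $2q$ facets. Theorem \ref{ThmRealize} gives a log canonical singularity of multiplicity $2q^{d-1}$. It has at least $\binom dsq^s$ log canonical centers of dimension $s$, for each $s\leq d-2$. In particular, the bound $O(n^{\lfloor d/2\rfloor})$ of Corollary \ref{CorCenters} fails without the Cohen--Macaulay hypothesis when $d\geq5$.
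\end{example}

\begin{theorem}\label{ThmLc}
Every admissible pair satisfies $e\leq\frac2d\binom n{d-1}$. For $n\geq2d$, there are log canonical singularities, and normal $F$-pure rings in each positive characteristic, with $e\geq2\lfloor n/d\rfloor^{d-1}$. If $d=3$, $n\geq4$ and $n\equiv0,3,4,7\pmod{12}$, the upper bound is attained in both classes.
\end{theorem}

\begin{proof}
The upper bound is the case $j=d$ of Theorem \ref{ThmMain}. By Proposition \ref{PropFormal} and Theorem \ref{ThmRealize}, the other statements only require orientable normal pseudomanifolds with $n$ vertices and enough facets.

For the first, take Example \ref{ExSum} with $q=\lfloor n/d\rfloor$, and add $n-dq$ vertices by stellar subdivisions of facets. For the second, the Ringel--Youngs theorem \cite{Rin} gives, for the stated values of $n$, a triangulated closed orientable surface whose graph is complete on $n$ vertices. It has $\frac23\binom n2$ triangles.
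\end{proof}

\end{document}
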